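\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Reselling Information:\\ A Square-Root Threshold for Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ali, Chen-Zion, and Lillethun show that when information can be resold, its price vanishes in every Markovian equilibrium once two agents have it. They conjecture that this holds in all equilibria. We determine the entire set of equilibrium payoffs of their model in the frequent-offer limit. Suppose that $k$ of the $n$ agents are uninformed. If $k<\sqrt n$, prices vanish in every equilibrium. If $k\geq\sqrt n$, the limit payoffs form an explicit polytope, and the informed agents can capture the whole surplus, whatever their bargaining power. The conjecture therefore fails for every $n\geq4$, and a monopolist can earn strictly more than she would if resale were banned.
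\end{abstract}

\section{Introduction}

Whoever buys a piece of information can go on to sell it. Each sale thus adds a competitor, and one expects the price to fall as information spreads. How far must it spread before competition is sure to prevail? And until then, how much can those who hold it earn?

\citet{acl}, henceforth ACL, study these questions in a model of bilateral bargaining. In their Markovian equilibria, two informed agents are enough to drive prices to zero. They also construct a non-Markovian ``prepay'' equilibrium, in which a monopolist with bargaining weight $w$ obtains the fraction $w$ of the surplus, as she would without resale. They leave two questions open. They conjecture that two informed agents suffice for zero prices in all equilibria, and they ask whether a monopolist can do better than the no-resale benchmark.\footnote{The two results are Propositions 3 and 5 of the arXiv version, whose numbering we follow. The conjecture and the question appear in footnotes to its Sections 4.2 and 5.} We settle both by characterizing the limit of the equilibrium payoff set for all values of the parameters.

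\paragraph{Framework and Results:}
There are $n\geq3$ agents, of whom $m\geq1$ are informed and $k=n-m$ are not. Information is worth $1$ to each uninformed agent. In each period a random pair is drawn. If exactly one of the two is informed, they may transfer money, information, or both, on terms set by Nash bargaining. We let the period length $\Delta$ tend to zero.

The market has two regimes, and the boundary between them does not depend on $w$.
\begin{itemize}
\item If $k^2<n$, all prices are $O(\Delta)$, uniformly over all equilibria and histories (Proposition~\ref{p:comp}).
\item If $k^2\geq n$, the set of equilibrium payoffs converges to an explicit polytope (Proposition~\ref{p:set}). In some equilibria the informed agents obtain the entire surplus $k$ in the limit, and in some the information is sold at a price tending to $1$ (Proposition~\ref{p:cons}).
\end{itemize}
The conjecture thus holds for $n=3$ and fails for every larger $n$, starting with two sellers and two buyers. In a market of one hundred agents, ninety competing sellers can still extract everything from the remaining ten buyers. A monopolist is always in the second regime. Her best limit payoff is $k$, compared with $w$ in Markovian equilibria and $wk$ in the prepay equilibrium.

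\paragraph{Related Literature:}
\citet{polanski} and \citet{manea} price a replicable good on general networks, concentrating on equilibria with immediate agreement. ACL consider all Markovian equilibria on the complete network. They introduce two devices that we build on: payments made before any information changes hands, and phases in which only one pair may agree. \citet{hs} use gradual payments to address a different problem, that of proving that one has information to sell.

\citet{rw} showed that history dependence can support non-competitive outcomes in a finite matching market for an ordinary good. They also showed that with random matching, discounting, and a single seller, the equilibrium is unique. Here non-competitive outcomes survive both random matching and discounting, exactly when $k^2\geq n$. Our upper bounds follow the method of \citet{ss}, which compares extreme equilibrium payoffs with one another. Our construction uses self-generating sets in the sense of \citet{aps}.

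\section{Examples}\label{s:ex}

\subsection{Two Sellers Who Earn Rents}

We begin with a simple counterexample to the conjecture, in which only buyers make payments. There are two sellers and four buyers, and $w=1/2$. The number $\epsilon$, defined in Section~\ref{s:model}, is the ratio of the discount rate to the rate at which a given pair is drawn, and it vanishes with $\Delta$. In the \emph{immediate agreement equilibrium}, every seller--buyer meeting ends in a sale. The values of a seller and a buyer are then $x^*_s\to0$ and $x^*_b\to1$.

Now consider the following behavior. Whenever a buyer meets a seller, he pays her a fee $p$ and receives nothing. When the two sellers are drawn together, play moves to the immediate agreement equilibrium. If $s$ and $b$ fail to agree, the arrangement is suspended: all other pairs disagree, and no draw has any effect, until $s$ and $b$ meet again and the fee is paid. Any sale of information leads to the immediate agreement equilibrium.

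While the arrangement runs, values are
\[
W_s=\frac{x^*_s+4p}{1+\epsilon},\qquad W_b=\frac{x^*_b-2p}{1+\epsilon}.
\]
A pair that agrees obtains $(W_s+p,\,W_b-p)$. Disagreement divides both numbers by $1+\epsilon$, so Nash bargaining makes them equal. Hence $p=(x^*_b-x^*_s)/(8+2\epsilon)\to1/8$, and $(W_s,W_b)\to(1/2,3/4)$. The limit joint payoff of a seller and a buyer is $5/4$ while the arrangement runs, and at least $9/8$ during a suspension. A sale would give them only $1$. This is therefore an equilibrium for small $\Delta$, and each seller earns about $1/2$.

\subsection{Where the Square Root Comes From}

The following argument is informal; Section~\ref{s:comp} makes it precise. Fix a seller and a buyer. Exactly $n-1$ seller--buyer pairs contain at least one of them. With probability $1/(n-1)$, then, they meet each other before either meets anyone else, and in that event they can secure a joint payoff of $1$. Adding over pairs, the agents other than a given seller receive at least $(m-1)k/(n-1)$. This leaves her at most
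\[
k-\frac{(m-1)k}{n-1}=\frac{k^2}{n-1}.
\]
To hold a buyer to a payoff of zero, any seller he meets must be promised at least $1$ for turning him down. This is impossible if $k^2<n-1$. A finer bound also excludes $k^2=n-1$, and we shall see that there is no other obstacle.

\section{Model}\label{s:model}

\paragraph{Environment:}
The model is that of ACL, with the value of information normalized to $1$. The set of agents is $A$, with $|A|=n\geq3$. We call the currently informed agents \emph{sellers} and the others \emph{buyers}. These sets are $S$ and $B$, of sizes $m\geq1$ and $k$. The discount factor is $\delta=e^{-r\Delta}$, where $r>0$. In each period one pair $\ell$ is drawn, each with probability $\rho=2/(n(n-1))$. We put $\epsilon=(1-\delta)/(\delta\rho)$.

A pair consisting of a seller and a buyer is a \emph{meeting}. If any other pair is drawn, the period is \emph{idle}; this has probability $\gamma=1-\rho mk>0$. A meeting ends in disagreement, in a transfer of money alone, or in a sale. In the last two cases the buyer pays a price $p\in\mathbb R$. In a sale he also gains $1$ and becomes a seller. The public history records all draws, outcomes, and prices.

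For $x\in\mathbb R^A$ and $C\subseteq A$, write $x(C)=\sum_{i\in C}x_i$. Let $\one_i$ be the $i$th unit vector and $\one$ the vector of ones. Angle brackets $\avg{\cdot}$ denote the average over the $mk$ meetings.

\paragraph{Solution Concept:}
Let $V^h\in\mathbb R^A$ be the vector of values at history $h$, before the next draw, and let $W^h=\delta V^h$. An agent's payoff from an outcome is her current payoff plus $W_i^{h'}$, where $h'$ is the resulting history. Let $y^\ell$ be the vector of payoffs from the outcome prescribed when $\ell$ is drawn at $h$.

\begin{definition}
An \textbf{equilibrium} consists of prescribed outcomes and a bounded value function that satisfy two conditions at every history.\footnote{ACL do not state boundedness, which is automatic in the finite-state equilibria that they study. It only excludes bubbles. By Lemma~\ref{l:basic}, it is equivalent to requiring that values be nonnegative and add up to at most the available surplus.}

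\textbf{Rational Expectations:}
\begin{equation}\label{e:re}
V^h=\rho\sum_\ell y^\ell,\qquad\text{or equivalently}\qquad \epsilon W^h=\sum_\ell\,(y^\ell-W^h),
\end{equation}
where the sums run over all pairs.

\textbf{Nash Bargaining:} At each meeting, each of the two kinds of agreement is priced so that the seller gets the share $w\in(0,1)$ of the joint gain over disagreement. Among these two agreements and disagreement, the pair chooses one with the highest joint payoff.
\end{definition}

Let $w_i$ be $w$ for a seller and $1-w$ for a buyer. If $d$ is the value of $W$ after disagreement in the meeting $\ell=ij$, Nash Bargaining gives
\begin{equation}\label{e:nb}
(y^\ell_i,y^\ell_j)=(d_i,d_j)+G\,(w_i,w_j)\quad\text{for some }G\geq0.
\end{equation}
Thus bargaining leaves unchanged the quantity
\[
\psi_{ij}(x)=x_i-\frac{w_i}{w_j}\,x_j,
\]
in the sense that $\psi_{ij}(y^\ell)=\psi_{ij}(d)$. We shall often use the identity
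\begin{equation}\label{e:psi}
x_i=w_j\,\psi_{ij}(x)+w_i\,(x_i+x_j).
\end{equation}
Constants in $O(\cdot)$ depend only on $n$, $w$, and $r$, and never on the equilibrium or the history.

\section{When Competition Prevails}\label{s:comp}

\subsection{Preliminary Results}

\begin{lemma}\label{l:basic}
In every equilibrium, at a history with $k$ buyers, the vectors $W^h$ and $y^\ell$ are nonnegative and have total at most $k$. At every meeting, $y^\ell(\ell)\geq1$.
\end{lemma}

\begin{proof}
Let $a=\inf_hW^h_i$. By \eqref{e:nb}, $y_i^\ell\geq a$ for every $\ell$. Hence $a\geq\delta a$, and so $a\geq0$. Next let $D$ be the supremum over histories of $W^h(A)$ minus the number of buyers. Prices cancel, and a sale yields $1$ while removing one buyer, so $y^\ell(A)\leq k+D$. Hence $D\leq\delta D$, and so $D\leq0$. Finally, a sale would give a pair $1$ plus nonnegative continuation values.
\end{proof}

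The next fact is due to ACL (Propositions 1 and 2). The Appendix gives a short proof.

\begin{lemma}\label{l:ia}
There is a Markovian equilibrium in which every meeting ends in a sale. At every history, its values converge to $0$ for sellers and to $1$ for buyers as $\Delta\to0$.
\end{lemma}

We now define the constants that appear in our bounds. Let $\mu(C)=|C\cap S|\,|C\cap B|$. Let $n_i$ be the size of $i$'s side of the market, so that $n_i=m$ for a seller and $n_i=k$ for a buyer. For $i$ and $j$ on opposite sides, put
\[
q=\frac1{n-1},\qquad X=qk(k-1),\qquad c_i=1+X-qn_i,
\]
\begin{equation}\label{e:theta}
\theta_i=\frac{(n_i-1)n_j\,c_i+(n_j-1)w_i\,(1+X)}{(n_i-1)n_j+(n_j-1)w_i}.
\end{equation}
The denominator is positive because $n\geq3$. Since $q(m+k-1)=1$,
\begin{equation}\label{e:id}
\begin{gathered}
k-X=qmk=1+q(m-1)(k-1),\\
c_i=X+q(n_j-1)=k-1-q(n_i-2)(n_j-1).
\end{gathered}
\end{equation}
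In particular, $c_s=q(k^2-1)$ for a seller and $c_b=1+qk(k-2)$ for a buyer.

Fix an equilibrium and an integer $k_0\geq1$, and let $H_0$ be the set of histories with at most $k_0$ buyers. Let $L\in[0,1]$ be such that $W^h_b\geq1-L$ for every $h\in H_0$ and every buyer $b$ at $h$. The choice $L=1$ is always valid. At $h\in H_0$, a tilde indicates that $1-L$ has been subtracted from the coordinate of each agent who is a buyer at $h$. By Lemma~\ref{l:basic} and \eqref{e:nb},
\begin{equation}\label{e:tilde}
\tilde W^h\geq0,\qquad \tilde y^\ell\geq0,\qquad \tilde y^\ell(A)\leq kL,\qquad \tilde y^\ell(\ell)\geq L\ \text{ at meetings}.
\end{equation}
By \eqref{e:re}, $\tilde W^h=\rho\sum_\ell\tilde y^\ell+O(\epsilon)$.

\begin{lemma}\label{l:coal}
For all $h\in H_0$ and $C\subseteq A$, we have $\tilde W^h(C)\geq q\mu(C)L-O(\epsilon)$.
\end{lemma}

\begin{proof}
Let $D_t$ be the supremum of $q\mu(C)L-\tilde W^h(C)$ over $h\in H_0$ and $|C|\leq t$. Then $0=D_0\leq D_1\leq\cdots$. Suppose that $C$ contains $a$ sellers and $a'$ buyers at $h$, with $a+a'\leq t$. If $aa'=0$, the expression is nonpositive. Otherwise we bound $\tilde y^\ell(C)$ for each $\ell$. For members of $C$ who take part in a meeting we use \eqref{e:tilde}. The remaining members keep their roles and receive their continuation values. This gives:
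\[
\begin{array}{lll}
\text{pair drawn}&\text{number}&\text{lower bound on }\tilde y^\ell(C)\\\hline
\text{meeting inside }C&aa'&L+q(a-1)(a'-1)L-D_{t-1}\\
\text{meeting with only its seller in }C&a(k-a')&q(a-1)a'L-D_{t-1}\\
\text{meeting with only its buyer in }C&(m-a)a'&qa(a'-1)L-D_{t-1}\\
\text{any other pair}&&qaa'L-D_t
\end{array}
\]
Apart from the $D$ terms, the deviations of these bounds from $qaa'L$ add up to
\[
qaa'L\,\bigl[(n-a-a')-(k-a')-(m-a)\bigr]=0.
\]
The first row contains at least one pair, so $D_t\leq\rho D_{t-1}+(1-\rho)D_t+O(\epsilon)$. Thus $D_t\leq D_{t-1}+O(\epsilon)$, and $D_n=O(\epsilon)$.
\end{proof}

\begin{lemma}\label{l:cap}
At every $h\in H_0$ and every meeting $\ell=ij$, we have $\psi_{ij}(\tilde y^\ell)\leq\theta_iL+O(\epsilon)$.
\end{lemma}

\begin{proof}
After any meeting $\ell$, apply Lemma~\ref{l:coal} to $A\setminus\ell$, and also to $A\setminus(\ell\cup\{i\})$ when $i\notin\ell$. With \eqref{e:id} and \eqref{e:tilde}, this gives
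\begin{equation}\label{e:two}
\tilde y^\ell(\ell)\leq(1+X)L+O(\epsilon),\qquad \tilde y_i^\ell\leq c_iL+O(\epsilon)\quad\text{for }i\notin\ell.
\end{equation}
Fix $k\leq k_0$ and a side of the market. Let $\Theta$ be the supremum of $\psi_{ij}(\tilde W^h)$ over histories with exactly $k$ buyers, agents $i$ on that side, and agents $j$ on the other. Fix such $h$, $i$, and $j$. There are three cases for the pair $\ell$ drawn at $h$.

If the period is idle, then $\psi_{ij}(\tilde y^\ell)\leq\Theta$. By \eqref{e:nb}, the same holds if $\ell=ij$.

If $\ell=ij'$ is one of the $n_j-1$ other meetings of $i$, then $\psi_{ij'}(\tilde y^\ell)\leq\Theta$. So \eqref{e:psi} and \eqref{e:two} give
\[
\psi_{ij}(\tilde y^\ell)\leq\tilde y_i^\ell\leq(1-w_i)\Theta+w_i(1+X)L+O(\epsilon).
\]

If $\ell$ is one of the $(n_i-1)n_j$ meetings without $i$, then $\psi_{ij}(\tilde y^\ell)\leq \tilde y_i^\ell\leq c_iL+O(\epsilon)$.

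Averaging over $\ell$ and taking the supremum, we obtain
\[
0\leq(n_j-1)w_i\bigl[(1+X)L-\Theta\bigr]+(n_i-1)n_j\bigl[c_iL-\Theta\bigr]+O(\epsilon).
\]
Thus $\Theta\leq\theta_iL+O(\epsilon)$, and the lemma follows from the first case.
\end{proof}

\subsection{Main Result: Vanishing Prices Below the Threshold}

\begin{proposition}\label{p:comp}
In every equilibrium, at every history with fewer than $\sqrt n$ buyers, every price and every seller's value is $O(\Delta)$, and every buyer's value is $1+O(\Delta)$.
\end{proposition}

\begin{proof}
Let $k_0$ be the largest integer with $k_0^2<n$, and let $1\leq k\leq k_0$. Then $m\geq2$, so $m(k-1)w<(m-1)k+(k-1)w$. Therefore
\[
\theta_s=q\left[k^2-1+\frac{m(k-1)w}{(m-1)k+(k-1)w}\right]<qk^2\leq1.
\]
Let $\theta^*<1$ be the largest of these $k_0$ values of $\theta_s$. Choose $L$ so that $1-L$ is the infimum of $W^h_b$ over $h\in H_0$ and buyers $b$ at $h$. By Lemma~\ref{l:basic}, $L\in[0,1]$. At a meeting $\ell=sb$, \eqref{e:psi}, \eqref{e:tilde}, and Lemma~\ref{l:cap} give
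\[
\tilde y_b^\ell=(1-w)\bigl[\tilde y^\ell(\ell)-\psi_{sb}(\tilde y^\ell)\bigr]\geq(1-w)(1-\theta^*)L-O(\epsilon).
\]
After any other draw $\tilde y^\ell_b\geq0$. Hence $\tilde W_b^h\geq\rho(1-w)(1-\theta^*)L-O(\epsilon)$. The infimum of the left side is zero, so $L=O(\epsilon)=O(\Delta)$.

Values add up to at most $k$, so throughout $H_0$ we have $0\leq W_s^h\leq kL$ and $1-L\leq W^h_b\leq1+(k-1)L$. Finally, a price paid to $s$ equals $y_s^\ell-W_s^{h'}$, where $h'\in H_0$ and $0\leq y^\ell_s\leq V^h_s/\rho$.
\end{proof}

\section{Equilibrium Payoffs Above the Threshold}\label{s:above}

From now on the market starts with $m$ sellers and $k$ buyers, where $k^2\geq n$. Then $k\geq2$, and
\begin{equation}\label{e:order}
1\leq c_i\leq\theta_i\leq1+X\qquad\text{for every agent }i.
\end{equation}
For a seller, the first inequality is precisely the condition $k^2\geq n$.

Call a vector $y\geq0$ \emph{admissible} for the meeting $\ell=sb$ if
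\[
y(A)\leq k,\qquad y(\ell)\geq1,\qquad y(C)\geq\frac{\mu(C)}{n-1}\ \text{ for all }C\subseteq A\setminus\ell.
\]
Define the polytopes
\[
Y_{sb}=\bigl\{y\text{ admissible for }sb:\ \psi_{sb}(y)\leq\theta_s,\ \psi_{bs}(y)\leq\theta_b\bigr\},
\]
\[
E=\bigl\{\avg{y^\ell}:\ y^\ell\in Y_\ell\text{ for every meeting }\ell\bigr\}.
\]
These inequalities are the restrictions found in Section~\ref{s:comp}. The next result says that there are no others.

\begin{proposition}\label{p:set}
Suppose that $k^2\geq n$. As $\Delta\to0$, the set of equilibrium payoff vectors converges to $E$ in the Hausdorff metric.
\end{proposition}

The proof is in the Appendix. Its main step shows that any admissible promise made at one meeting can be honored by promises at the next, without ever giving a party $i$ to that meeting more than $c_i$. The agents can therefore go on exchanging money while the information is withheld. Each pair expects more than $1$ from doing so, and so prefers not to trade. The information is released after a rare public event. Release can be slow relative to the frequency of meetings and yet fast in real time, so that almost no surplus is lost.

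\begin{proposition}\label{p:cons}
Suppose that $k^2\geq n$. The following hold as $\Delta\to0$.
\begin{enumerate}[nolistsep]
\item There are equilibria in which the sellers' total payoff converges to $k$ and every buyer's payoff converges to $0$. In particular, a monopolist can extract the entire surplus.
\item The supremum of a given seller's equilibrium payoffs converges to
\[
\frac1{n-1}\left[k^2-\frac{(1-w)(m-1)k}{(m-1)k+(k-1)w}\right].
\]
\item The set of equilibrium levels of total surplus converges to $\bigl[\frac{mk}{n-1},\,k\bigr]$.
\item There are equilibria in which information is sold at the first meeting, at a price converging to $1$.
\end{enumerate}
\end{proposition}

This is also proved in the Appendix. Proposition~\ref{p:comp} and part 4 together show that \emph{prices vanish in all equilibria if and only if $k<\sqrt n$}.

Why can the monopolist beat the prepay equilibrium? There, the last buyer bargains with her alone. Disagreement delays both of their payoffs, and he keeps $1-w$. Here, disagreement with one buyer leaves her free to keep dealing with the others, while the release of information waits for him. Delay then costs her almost nothing, and his bargaining weight applies to a gain that is almost zero.

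The equilibria that we construct also have a non-cooperative foundation. Their continuation play depends on the kind of outcome reached but never on the price. Suppose that at each meeting the seller may make a take-it-or-leave-it offer with probability $w$, and the buyer may do so otherwise. Given our continuation values, it is optimal to accept any offer worth at least one's disagreement value. It is then optimal to propose the jointly best outcome and keep the whole gain. Expected payoffs are those in \eqref{e:nb}, so every point of $E$ is a limit of subgame perfect payoffs of that game. We do not claim that our upper bounds extend to it.

\section{Conclusion}

In the model of ACL, resale forces prices to zero only when fewer than $\sqrt n$ agents remain uninformed. Before that point, competition among sellers is consistent with their taking the whole surplus, and also with a substantial loss of surplus through delay.

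Our general construction uses two features of the model: histories are public, and money can move in either direction. The example in Section~\ref{s:ex} shows that the conjecture fails even if only buyers pay. We have not determined the threshold under that restriction, or on incomplete networks.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:ia}]
We use induction on $k$. All values are zero when $k=0$. Let $W'_s\geq0$ and $W'_b\in[0,1]$ be the values of a seller and a buyer after one more sale, with $W_b'=0$ if $k=1$. Conditions \eqref{e:re} and \eqref{e:nb} read
\begin{gather*}
\epsilon W_s=kwG+(m-1)k(W'_s-W_s),\qquad \epsilon W_b=m(1-w)G+m(k-1)(W'_b-W_b),\\
G=1+2W'_s-W_s-W_b.
\end{gather*}
The first two equations make $W_s$ and $W_b$ increasing affine functions of $G$, with $W_s\leq W'_s$ and $W_b<1$ at $G=0$. So the third has a solution $G>0$. A transfer of money alone changes nothing, so a sale is optimal and we have an equilibrium. Lemma~\ref{l:basic} gives $W_s,W_b\geq0$ and $mW_s+kW_b\leq k$.

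If $k=1$, the second equation gives $G\to0$. Since $m\geq2$, the first then gives $W_s\to0$, and the third gives $W_b\to1$. If $k\geq2$, the second equation and $W'_b\to1$ give $W_b\to1$, and hence $W_s\to0$.
\end{proof}

To prove Proposition~\ref{p:set}, we first give a sufficient condition for a set of payoffs to be approximately attainable. The condition makes no reference to discounting.

\begin{definition}\label{d:ss}
For each meeting $\ell$, let $Z_\ell\subset\mathbb R^A$ be nonempty, compact, and convex. Let $Z=\{\avg{y^\ell}:y^\ell\in Z_\ell\}$. The family is \textbf{self-supporting} if there is a vector $f\geq0$ such that the following hold for each meeting $\ell$.
\begin{enumerate}[label=(S\arabic*),nolistsep]
\item Every $y\in Z_\ell$ satisfies $y\geq f$, $y(\ell)\geq1$, and $y(A)<k$.
\item For every $y\in Z_\ell$, some $x\in Z$ agrees with $y$ outside $\ell$ and has $x(A)=y(A)$.
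\item For each ordering $(i,j)$ of $\ell$, there are $x',x''\in Z$ with
\[
x'_j=x''_j=f_j,\qquad x'(\ell)<1,\qquad \psi_{ij}(x'')>\max_{y\in Z_\ell}\psi_{ij}(y).
\]
\end{enumerate}
\end{definition}

Condition (S2) will supply continuation values after agreement, and (S3) after disagreement. By (S1), if $x=\avg{y^\ell}\in Z$ has $x_j=f_j$, then $y^\ell_j=f_j$ for every $\ell$. Applied to $x''$, this shows that $x''(\ell)>y^\ell(\ell)\geq1$.

\begin{lemma}\label{l:impl}
Let $(Z_\ell)$ be self-supporting. For every sufficiently small $\xi>0$ there is $\overline\Delta>0$ with the following property. For all $\Delta<\overline\Delta$ and $x\in Z$, some equilibrium has initial value $W=x+(\xi/n)\one$.
\end{lemma}

\begin{proof}
Let $x^*$ be the initial value of $W$ in the immediate agreement equilibrium. Let $J$ be the joint payoff from a sale that is followed by that equilibrium. By Lemma~\ref{l:ia}, $x^*(A)\to k$ and $J\to1$. Put $\beta=mk/(mk+\epsilon)$. Let $K$ be the least positive integer with $(\delta\gamma)^K\leq\sqrt\epsilon$, and put $\eta=(\delta\gamma)^K$. Then $\eta\to0$ and $\epsilon/\eta\to0$.

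\medskip\noindent\underline{Step 1: Self-generation.}
Suppose that $\mathcal W\subset\mathbb R^A$ is bounded and that every $z\in\mathcal W$ can be written as
\begin{equation}\label{e:dec}
z=\eta_zx^*+(1-\eta_z)\beta\avg{u^\ell},\qquad\eta_z\in\{0,\eta\},
\end{equation}
where for each meeting $\ell=sb$:
\begin{enumerate}[label=(\alph*),nolistsep]
\item some $a^\ell\in\mathcal W$ agrees with $u^\ell$ outside $\ell$ and has the same total;
\item $u^\ell(\ell)>J$;
\item for some $d^\ell\in\mathcal W$, the vector $(u_s^\ell-d_s^\ell,\,u^\ell_b-d^\ell_b)$ is a positive multiple of $(w,1-w)$.
\end{enumerate}
We claim that every $z\in\mathcal W$ is the initial value of $W$ in an equilibrium.

Let the state be $(z,t)$, where $t$ counts the idle periods since the last meeting, or since the start. If $\eta_z=\eta$ and $t$ reaches $K$, play moves to the immediate agreement equilibrium. At the meeting $\ell$, disagreement leads to $(d^\ell,0)$. A transfer of money alone, at any price, leads to $(a^\ell,0)$. A sale leads to the immediate agreement equilibrium. Assign the values
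\[
W(z,t)=\eta_{z,t}\,x^*+(1-\eta_{z,t})\beta\avg{u^\ell},\qquad\eta_{z,t}=\eta_z(\delta\gamma)^{-t}.
\]
They are bounded, and $W(z,0)=z$. If $\eta_z=\eta$, then $W(z,K)=x^*$. By (a)--(c), a transfer of money alone is strictly best for each pair. Its Nash price is $u^\ell_s-a^\ell_s$, which yields the payoff vector $u^\ell$. Finally, $\delta\rho mk=(1-\delta\gamma)\beta$ implies
\[
W(z,t)=\delta\gamma\,W(z,t+1)+\delta\rho mk\,\avg{u^\ell},
\]
which is \eqref{e:re}. This proves the claim.

\medskip\noindent\underline{Step 2: The set $\mathcal W$.}
We add a small positive margin to each point of $Z$. Let
\[
\Gamma=\bigl\{g:\ \xi\leq g(A)\leq3\xi,\ \ g_i\geq g(A)/(2n)\text{ for all }i\bigr\},\qquad\nu=\xi/(4n).
\]
For each agent $j$, let $g^j$ be the vector with total $2\xi$ whose $j$th coordinate is $\nu$ and whose other coordinates are equal. Those other coordinates exceed $2\xi/n$. Define
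\[
\mathcal W=(Z+\Gamma)\ \cup\ \bigcup_{j\in A}\{x+g^j:\ x\in Z,\ x_j=f_j\}.
\]
This set is bounded, does not depend on $\Delta$, and contains $Z+(\xi/n)\one$. By (S1), we may take $\xi$ so small that $\max_{z\in\mathcal W}z(A)<k$. All $o(1)$ terms below are uniform over $\mathcal W$ as $\Delta\to0$ with $\xi$ fixed.

For $x\in Z$, write $x=\avg{y^\ell}$ with $y^\ell\in Z_\ell$. Let $x^\ell\in Z$ be the vector that (S2) associates with $y^\ell$.

\medskip\noindent\underline{Step 3: Decomposing $z=x+g$ with $g\in\Gamma$.}
Set $\eta_z=0$ if $g(A)\leq2\xi$, and $\eta_z=\eta$ otherwise. Let
\[
\hat z=\frac{z-\eta_zx^*}{(1-\eta_z)\beta}=z+o(1).
\]
If $\eta_z=0$, then $\hat z(A)\geq z(A)$. If $\eta_z=\eta$, then for small $\Delta$,
\[
(1-\eta)\beta\,[\hat z(A)-z(A)]=\eta\,[z(A)-x^*(A)]+(1-\eta)(1-\beta)z(A)<0,
\]
because $x^*(A)\to k$ and $(1-\beta)/\eta\to0$. In both cases, $\hat z(A)-x(A)\in[\xi,3\xi]$ for small $\Delta$. Let $g'$ be the multiple of $g$ with this total. Then $g'\in\Gamma$, and the vector $R=\hat z-x-g'$ is $o(1)$ and has total zero.

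For $\ell=sb$, put $p_\ell=mR_s-kR_b-R(S)$. Summing over $b$ and over $s$ shows that $\avg{p_\ell(\one_s-\one_b)}=R$. Therefore
\[
u^\ell=y^\ell+g'+p_\ell(\one_s-\one_b),\qquad a^\ell=x^\ell+g'
\]
satisfy \eqref{e:dec} and (a).

\medskip\noindent\underline{Step 4: Decomposing $z=x+g^j$ with $x_j=f_j$.}
Set $\eta_z=0$. For a meeting $\ell$ without $j$, let $u^\ell=y^\ell+g^j$ and $a^\ell=x^\ell+g^j$. Here $x_j^\ell=y_j^\ell=f_j$, so $a^\ell\in\mathcal W$. For each of the $n-n_j$ meetings $\ell$ that include $j$, let
\[
\hat g=g^j+\frac{\epsilon}{n-n_j}\,z,\qquad u^\ell=y^\ell+\hat g,\qquad a^\ell=x^\ell+g',
\]
where $g'$ is obtained from $\hat g$ by replacing the two coordinates in $\ell$ with their mean. Every coordinate of $g'$ exceeds $\xi/n+\nu/2$, and $g'(A)=2\xi+o(1)$. Hence $g'\in\Gamma$ for small $\Delta$. Also $\avg{u^\ell}=(1+\epsilon/(mk))z=z/\beta$. So \eqref{e:dec} and (a) hold.

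In both Steps 3 and 4, for small $\Delta$,
\begin{equation}\label{e:margin}
\nu<u_i^\ell-y_i^\ell\leq4\xi\qquad\text{for }i\in\ell.
\end{equation}
Thus $u^\ell(\ell)>1+2\nu>J$ for small $\Delta$, which is (b).

\medskip\noindent\underline{Step 5: Disagreement values.}
Independently of $\xi$, fix $\tau<\tau'<1$ such that $\tau$ exceeds the finitely many numbers $x'(\ell)$ in (S3). Given a meeting $\ell$, we work in the plane of its two coordinates. By \eqref{e:margin}, $u_i^\ell>f_i+\nu$ for both members $i$. Move from $u^\ell$ in the direction $-(w_s,w_b)$ until the first time that the coordinate of some member $j$ equals $f_j+\nu$. Call this point $d^0$, and call the other member $i$.

Suppose first that $d^0(\ell)\geq\tau$. Take $x'$ and $x''$ from (S3) for $(i,j)$. For small $\xi$, (S3) and \eqref{e:margin} give
\[
(x'+g^j)(\ell)<\tau\leq d^0(\ell),\qquad \psi_{ij}(d^0)=\psi_{ij}(u^\ell)<\psi_{ij}(x''+g^j).
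\]
The points $x'+g^j$, $d^0$, and $x''+g^j$ have the same $j$th coordinate, so in the plane $d^0$ lies between the other two. The segment from $x'+g^j$ to $x''+g^j$ is contained in $\mathcal W$, and it supplies $d^\ell$.

Suppose instead that $d^0(\ell)<\tau$. Let $d^1$ be the point between $u^\ell$ and $d^0$ with $d^1(\ell)=\tau'$. Each of its coordinates exceeds that of $f$ by at least $\min\{w,1-w\}(\tau'-\tau)$. So for small $\xi$, the point $d^1-(\xi/n,\xi/n)$ lies in the trapezoid
\[
\{(x_i,x_j):\ x_i\geq f_i,\ x_j\geq f_j,\ \tau\leq x_i+x_j\leq1\}.
\]
Since $x'(\ell)<\tau$ and $x''(\ell)>1$, the four corners lie on the projections of the segments $[x',x'']$ for the two orderings of $\ell$. By convexity, the trapezoid lies in the projection of $Z$. Thus $d^1$ is the projection of a point of $Z+(\xi/n)\one$, which supplies $d^\ell$. This proves (c).
\end{proof}

We next describe admissible vectors in a way that makes (S2) easy to check. A \emph{system of shares} $\pi$ assigns to each meeting $ij$ two numbers $\pi_{ij},\pi_{ji}\geq0$ with sum $1$. We say that $i$ \emph{owns} the meeting if $\pi_{ij}=1$. Define $\phi^\ell(\pi)\in\mathbb R^A$ by
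\[
\phi_i^\ell(\pi)=\pi_{ij}\quad\text{if }\ell=ij,\qquad\qquad \phi_i^\ell(\pi)=q\sum_{j\notin\ell}\pi_{ij}\quad\text{if }i\notin\ell,
\]
where $j$ ranges over the side opposite to $i$. By \eqref{e:id}, this vector has total $k-X$. Each meeting is disjoint from $(m-1)(k-1)$ others, so \eqref{e:id} also gives
\begin{equation}\label{e:avg}
\avg{\phi_i^\ell(\pi)}=q\sum_j\pi_{ij}.
\end{equation}

\begin{lemma}\label{l:rep}
A vector $y$ is admissible for $\ell$ if and only if $y=\phi^\ell(\pi)+e$ for some system of shares $\pi$ and some $e\geq0$ with $e(A)\leq X$.
\end{lemma}

\begin{proof}
Every such vector is clearly admissible. For the converse, we need $\pi$ with $\phi^\ell(\pi)\leq y$. Divide the meeting $\ell$ in proportion to its members' payoffs. For the meetings disjoint from $\ell$, we must split an amount $q$ between the members of each, so that no agent $i$ receives more than $y_i$ in total. By the supply--demand theorem of \citet{gale}, this is possible if and only if every set $F$ of these meetings satisfies $q|F|\leq y(C)$, where $C$ is the set of their members. This holds because $|F|\leq\mu(C)$.
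\end{proof}

The following lemma is where the threshold enters the construction.

\begin{lemma}\label{l:renew}
Suppose that $k^2\geq n$ and that $y$ is admissible for $\ell_0$. Then for each meeting $\ell$ there is a vector $y^\ell$, admissible for $\ell$, such that
\[
y^\ell(A)=y(A),\qquad y^\ell_i\leq c_i\ \text{ for }i\in\ell,\qquad \avg{y_i^\ell}=y_i\ \text{ for }i\notin\ell_0.
\]
\end{lemma}

\begin{proof}
The set of vectors $y$ for which the conclusion holds is convex. By Lemma~\ref{l:rep}, it suffices to treat $y=\phi^{\ell_0}(\pi)$ and $y=\phi^{\ell_0}(\pi)+X\one_i$ for an agent $i$. The vector $\phi^{\ell_0}(\pi)$ does not depend on the shares of meetings with exactly one member in $\ell_0$. Let that member own each such meeting. Then \eqref{e:avg} shows that $\avg{\phi^\ell(\pi)}$ agrees with $\phi^{\ell_0}(\pi)$ outside $\ell_0$. Recall that every $c_i$ is at least $1$ by \eqref{e:order}, and at least $X$ by \eqref{e:id}.

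\emph{Case 1: $y=\phi^{\ell_0}(\pi)$.} Take $y^\ell=\phi^\ell(\pi)$.

\emph{Case 2: $i\in\ell_0$.} For $\ell\neq\ell_0$, take $\phi^\ell(\pi)$ and add $X$ to the payoff of a member of $\ell_0\setminus\ell$. For $\ell=\ell_0$, keep $y$ outside $\ell_0$, and give one member $1$ and the other $X$.

\emph{Case 3: $i\notin\ell_0$.} Write $\ell_0=i_0j_0$, with $i_0$ on the same side as $i$. Let $\bar\pi$ be the average of $\pi_{ij}$ over $j\neq j_0$, or $0$ if there is no such $j$. Raise $\pi_{ij_0}$ from $0$ to $\bar\pi$, lowering $\pi_{j_0i}$ accordingly. Now $\sum_j\pi_{ij}=n_{j_0}\bar\pi$. With these new shares, set
\[
y^\ell=\begin{cases}
\phi^\ell(\pi)+X\one_i&\text{if }i\notin\ell,\\
\phi^\ell(\pi)+(X-qn_i\pi_{ij})\one_i+qn_i\pi_{ij}\one_{i_0}&\text{if }\ell=ij.
\end{cases}
\]
Since $X-qn_i=c_i-1\geq0$, these vectors are admissible, and they have total $k$. In the meeting $ij$, agent $i$ receives $X+(1-qn_i)\pi_{ij}\leq c_i$, and $i_0$ is not a party. Every other party to a meeting receives at most $1$. The average payoff of $i$ is
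\[
y_i+q\bar\pi-\frac{qn_i\,n_{j_0}\bar\pi}{mk}=y_i.
\]
The other agents outside $\ell_0$ are unaffected by these changes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:set}]
We first show that equilibrium payoffs are close to $E$. Apply Lemmas~\ref{l:basic}, \ref{l:coal}, and \ref{l:cap} with $L=1$. At every history before the first sale, the payoff vector $y^\ell$ at each meeting satisfies the inequalities defining $Y_\ell$ up to $O(\epsilon)$. These vectors lie in a fixed compact set, so their distance from $Y_\ell$ tends to zero uniformly. Let $D$ be the supremum, over these histories, of the distance from $W^h$ to $E$. Idle periods lead to histories of the same kind, and $E$ is convex. So \eqref{e:re} gives $D\leq\gamma D+o(1)$, and $D\to0$ uniformly over equilibria.

For the converse, we exhibit for each small $t>0$ a self-supporting family $Z_\ell\subseteq Y_\ell$ such that $Z_\ell\to Y_\ell$ as $t\to0$. Lemma~\ref{l:impl} then completes the proof, on choosing $t$, then $\xi$, and then $\Delta$ small.

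\medskip\noindent\underline{Several sellers.}
If $m\geq2$, both weights in \eqref{e:theta} are positive, so $\theta_i>c_i$ for all $i$. Take $0<t<\min\{1,\min_i(\theta_i-c_i)\}$. Put $f=0$, $X'=X-t^2$, and $\sigma_i=\theta_i-t$. Then $1\leq c_i<\sigma_i<1+X'$. Define
\[
Z_{sb}=\{y\in Y_{sb}:\ y(A)\leq k-t^2,\ \psi_{sb}(y)\leq\sigma_s,\ \psi_{bs}(y)\leq\sigma_b\}.
\]
The vector $\phi^\ell(\pi)$ satisfies the three tightened inequalities strictly at $t=0$. Mixing points of $Y_\ell$ with it shows that $Z_\ell\to Y_\ell$. Condition (S1) is immediate. Condition (S2) follows from Lemma~\ref{l:renew}, since $\psi_{ij}(y^\ell)\leq y^\ell_i\leq c_i<\sigma_i$ for $\ell=ij$.

For (S3), fix $(i,j)$. To obtain $x'$, choose shares in which $i$ owns $ij$ and all other shares of $i$ and $j$ are zero. By \eqref{e:avg}, $x'=\avg{\phi^\ell(\pi)}$ has $x'_i=q<1$ and $x'_j=0$.

To obtain $x''$, choose shares in which $i$ owns all her meetings and all shares of $j$ are zero. Let $x''=\avg{y^\ell}$, where
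\[
y^\ell=\phi^\ell(\pi)+\begin{cases}
X'\one_i&\text{if }i\notin\ell,\\
(\sigma_i-1)\one_i&\text{if }\ell=ij,\\
(\sigma_i-1)\one_i+(1+X'-\sigma_i)(w_i\one_i+w_{j'}\one_{j'})&\text{if }\ell=ij',\ j'\neq j.
\end{cases}
\]
These vectors are admissible and have total at most $k-t^2$. In the first line, each party to $\ell$ receives at most $1$. In the other two, $\psi$ equals $\sigma_i$ for $i$ and is negative for her partner. Hence $y^\ell\in Z_\ell$. We have $x''_j=0$, and \eqref{e:id} and \eqref{e:theta} give
\begin{align*}
mk\,(x''_i-\sigma_i)&=(n_i-1)n_j\,(c_i-t^2-\sigma_i)+(n_j-1)w_i\,(1+X-t^2-\sigma_i)\\
&=(t-t^2)\bigl[(n_i-1)n_j+(n_j-1)w_i\bigr]>0.
\end{align*}
Thus $\psi_{ij}(x'')>\sigma_i$, as required.

\medskip\noindent\underline{One seller.}
If $S=\{s\}$, then $\theta_s=k$, $\theta_b=k-1$, and $\mu(C)=0$ for $C\subseteq A\setminus\ell$. For small $t$, put $f=3t\one_s$, and let $Z_{sb}$ be the set of $y\geq f$ with
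\[
y(A)\leq k-t,\qquad y_s+y_b\geq1,\qquad\psi_{sb}(y)\leq k-2t,\qquad\psi_{bs}(y-f)\leq k-1-2t.
\]
This is a subset of $Y_{sb}$, and it equals $Y_{sb}$ at $t=0$. The vector that gives $1$ to the seller and $1/(4k)$ to each buyer satisfies all the inequalities strictly at $t=0$. Hence $Z_{sb}\to Y_{sb}$. Condition (S1) is immediate.

For (S2), take $y\in Z_{sb}$ and obtain $x$ by replacing $(y_s,y_b)$ with $(1,\,y_s+y_b-1)$. For every buyer $b'$ and small $t$, we have $\psi_{sb'}(x)\leq1\leq k-2t$ and
\[
\psi_{b's}(x-f)\leq k-1-t-\tfrac{1-w}{w}(1-3t)\leq k-1-2t.
\]
So $x$ belongs to every $Z_{sb'}$, and hence to $Z$.

For (S3), fix $b$. Each row of the following table defines a point of $Z$ by averaging over meetings.
\[
\begin{array}{ccll}
(i,j)&&\text{vector for the meeting }sb&\text{vector for each meeting }sb',\ b'\neq b\\\hline
(s,b)&x'&\one_s&\tfrac12\one_s+\tfrac12\one_{b'}\\
(s,b)&x''&(k-2t)\one_s&(k-2t+wt)\one_s+(1-w)t\one_{b'}\\
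(b,s)&x'&f+(1-3t)\one_b&f+(1-3t)\one_{b'}\\
(b,s)&x''&f+(k-1-2t)\one_b&f+(1-3t)\one_{b'}+(k-1-t)\one_b
\end{array}
\]
Since $k\geq2$, each entry lies in the corresponding set $Z_\ell$ for small $t$. In each row, agent $j$ always receives $f_j$. In the rows for $x'$, the agents $s$ and $b$ together receive $1$ at $sb$ and less at the other meetings, so $x'_s+x'_b<1$. The second row has $x''_s>k-2t$, and the fourth has $x''_b>k-1-2t$. This proves (S3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cons}]
By Proposition~\ref{p:set}, parts 1--3 are statements about $E$. By \eqref{e:order}, an admissible vector that gives each party to $\ell$ at most $1$ belongs to $Y_\ell$.

\emph{Part 1.} If $m=1$, then $k\one_s$ belongs to every $Y_\ell$. If $m\geq2$, let the sellers own all meetings, and take $y^\ell=\phi^\ell(\pi)+X\one_{s'}$ for a seller $s'\notin\ell$.

\emph{Part 2.} If $s\notin\ell$, admissibility and \eqref{e:id} give $y_s\leq c_s$. This bound is attained by $\phi^\ell(\pi)+X\one_s$ when $s$ owns all her meetings. If $s\in\ell$, admissibility gives $y(\ell)\leq1+X$, so \eqref{e:psi} gives $y_s\leq(1-w)\theta_s+w(1+X)$. This bound is attained by giving the pair $(\theta_s,0)+(1+X-\theta_s)(w,1-w)$ and giving the others their coordinates of $\phi^\ell(\pi)$. Therefore
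\[
\max_{x\in E}x_s=\frac{(m-1)c_s+(1-w)\theta_s+w(1+X)}{m}.
\]
Substituting $c_s=q(k^2-1)$, $1+X=c_s+qm$, and \eqref{e:theta} gives the stated formula.

\emph{Part 3.} By Lemma~\ref{l:rep}, every admissible vector has total between $k-X=qmk$ and $k$. The lower end is attained by $\phi^\ell(\pi)$ and the upper end in part 1. The set $E$ is convex.

\emph{Part 4.} Fix a small $\lambda>0$. For each meeting $sb$, the segment $[x',x'']$ constructed above for the ordering $(s,b)$ contains a point of $E$ with $(x_s,x_b)=(1-\lambda,0)$. Choose equilibria whose payoffs converge to that point. If $sb$ is the first meeting, let both disagreement and a transfer of money alone lead to the chosen equilibrium, and let a sale lead to the immediate agreement equilibrium. Values before the first meeting are then determined by \eqref{e:re}. For small $\Delta$ the pair strictly prefers a sale, and by \eqref{e:nb} and Lemma~\ref{l:ia} its price converges to $1-\lambda+w\lambda$. Now let $\lambda$ tend to zero sufficiently slowly.
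\end{proof}

\end{document}
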